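\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\onorm}[1]{\|#1\|_{\mathcal{O}}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\brho}{\boldsymbol{\rho}}

\begin{document}

\begin{center}
{\bf\Large Single-copy shadow tomography at every precision:\\[3pt]
A modulus of continuity for adaptive measurements}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Shadow tomography asks for the expectation values of $m$ known observables in an unknown quantum state. When copies of the state are measured one at a time, the optimal number of copies has been identified for Pauli observables, and for general observables at sufficiently high precision. We determine it for every list of observables, every accuracy and every class of admissible single-copy measurements, up to a factor logarithmic in $m$ and an arbitrarily small relative change in the accuracy. The answer is the reciprocal of a Hellinger modulus of continuity that involves only one copy, and in which the measurement may be tailored to a reference state. The bounds have no further dependence on the dimension. The upper bound comes from an adaptive procedure that solves many tests between convex sets of states at once, at a cost logarithmic in their number. It follows that estimating the observables is at most $O(\log m)$ times harder than checking them against a known state. We also show that the logarithmic factor cannot be removed.
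\end{abstract}

\section{Introduction}

Many experiments on quantum systems end with the same statistical task. The system is prepared repeatedly in an unknown state, and the expectation values of a long list of observables must be recovered from the measurement record. Aaronson~\cite{Aar} named this task \emph{shadow tomography}. He showed that joint measurements on many copies solve it with a number of copies that is polylogarithmic in the length of the list and in the dimension. Joint measurements need a large quantum memory, so it is important to know what can be done without one.

The memoryless model is as follows. We are given Hermitian $d\times d$ matrices $O_1,\dots,O_m$ and $n$ copies of an unknown density matrix $\rho$. In each of $n$ rounds:
\begin{itemize}
\item the experimenter picks a measurement from an admissible class $\cM$, using everything observed so far;
\item the measurement is applied to a fresh copy of $\rho$, and its outcome is recorded;
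\item the copy is discarded.
\end{itemize}
At the end, the experimenter must report each number $\tr(O_i\rho)$ to within $\eps$.

The number of copies needed depends heavily on the list. Commuting observables of unit norm need $O(\eps^{-2}\log m)$ copies, whereas some lists need nearly $\min\{m,d\}/\eps^2$~\cite{CCHL}. Two results describe this dependence. Chen, Gong and Ye~\cite{CGY} treat arbitrary sets of Pauli operators. Chen, Gong and Zhou~\cite{CGZ} treat general observables, and obtain a Cram\'er--Rao formula of the form $\Gamma/\eps^2$ once $\eps$ is below a threshold that depends on the instance. Their protocol begins with a coarse tomography of the whole state, which is out of reach when $d$ is exponentially large.

At moderate accuracy a Cram\'er--Rao formula can fail in both directions. It can be too large, because an estimator may then afford some bias. It can also be too small, because a measurement that is efficient near one state may be nearly blind elsewhere, and the experimenter has to find out which measurement to use. To our knowledge, the optimal number of copies for a general list at a general accuracy has remained open. This paper determines it up to a logarithmic factor.

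\subsection{An illustrative example}
\label{SecIllustrative}

Let the system have basis $|0\rangle,\dots,|m\rangle$, and take $O_k=\proj{k}$ for $1\le k\le m$. Suppose that there is a single detector, so that the admissible measurements are the binary tests $(O_k,I-O_k)$.

If the state were approximately known, one would run test $k$ with probability proportional to $\tr(O_k\rho)$. Every estimate would then have bounded variance, so the Cram\'er--Rao formula predicts $O(\eps^{-2})$ copies for every $m$. On the other hand, a protocol that fixes its tests in advance needs $\Omega(m/\eps^2)$ copies. The quantity $N(\eps)$ that governs our results satisfies
\begin{equation}
\label{EqnDetector}
N(\eps)\asymp\frac{1}{\eps^2}+\frac{m}{\eps}\qquad\text{for }0<\eps\le\tfrac18 .
\end{equation}
The first term is the Cram\'er--Rao cost, and the second is the cost of finding the levels that matter. Appendix~\ref{AppDetector} verifies these claims. For non-commuting observables and general measurements there is no evident way to separate searching from estimating, and our protocol does not attempt to.

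\subsection{Our contributions}

\begin{itemize}
\item We define a one-copy quantity $N(\eps)$, show that it bounds from below the cost of every adaptive protocol, and express it through a convex program involving bias, variance and range (Theorem~\ref{ThmLower} and Proposition~\ref{PropDual}).
\item Our main result is a protocol that uses $O(N((1-\eta)\eps)\log(m/(\eta\delta)))$ copies and fails with probability at most $\delta$, for any $\eta\in(0,\frac12]$ (Theorem~\ref{ThmUpper}). It needs no preliminary tomography and no condition on $\eps$. Its core is a procedure for simultaneous testing (Theorem~\ref{ThmTests}).
\item We deduce that estimation reduces to certification, compute $N(\eps)$ for weighted Pauli observables, and show that the factor $\log m$ is necessary (Corollaries~\ref{CorCert}--\ref{CorTomo}).
\end{itemize}

\paragraph{Notation:} Logarithms are natural. We set $\inf\emptyset=\infty$, $1/\infty=0$ and $1/0=\infty$. For probability vectors $p$ and $q$, we write $\KL{p}{q}$ for the Kullback--Leibler divergence, and
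\[
H^2(p,q):=1-\sum_z\sqrt{p(z)q(z)}=\tfrac12\|\sqrt p-\sqrt q\|_2^2,\qquad
T(p,q):=\sum_z\frac{(p(z)-q(z))^2}{p(z)+q(z)},
\]
with $0/0=0$. The function $H^2$ is convex in $p$. Since $p+q\le(\sqrt p+\sqrt q)^2\le2(p+q)$, we have
\begin{equation}
\label{EqnTH}
2H^2(p,q)\le T(p,q)\le4H^2(p,q).
\end{equation}

\subsection{Related work}

\paragraph{Shadow tomography without quantum memory:} Classical shadows~\cite{HKP} use one randomized measurement throughout, and their cost is governed by a variance maximized over all states. Chen, Cotler, Huang and Li~\cite{CCHL} proved exponential lower bounds for adaptive protocols by comparing the maximally mixed state with its perturbations. The closest predecessors of this paper are the characterizations in~\cite{CGY,CGZ} described above. Those papers also study measurements on several copies, and the second studies $\ell_p$ losses. We consider neither extension.

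\paragraph{Moduli of continuity and tests between convex sets:} Donoho and Liu~\cite{DL} showed that a Hellinger modulus governs the estimation of a linear functional over a convex model, by reducing estimation to tests between convex sets. Dual forms of such moduli appear in~\cite{JN,PW}, and the method has been applied to fidelity estimation with fixed measurements~\cite{Ses}. Goldenshluger, Juditsky and Nemirovski~\cite{GJN} construct a test from the first-order conditions at a least favourable pair. We use both the reduction to tests and the first-order argument. In these works the experiment is fixed in advance.

\paragraph{Sequential design and interactive decision making:} Optimizing an experiment for a hypothesized parameter goes back to Chernoff~\cite{Che}. Our modulus is a close relative of the constrained decision-estimation coefficient~\cite{FKQR,FGH}, and our lower bound uses the change of measure that is standard in that literature. The general upper bounds there lose the log-cardinality of the model class or, for convex classes, of the decision set~\cite{FRSS,CFH}. For shadow tomography these losses are of order $d^2$ and $m$, up to logarithms. Choosing the experiment and the update together through a minimax problem is in the spirit of exploration by optimization~\cite{LG,FRSS}. The new ingredient here is a system of weights on the individual tests, which reduces the loss to $\log m$.

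\section{Problem set-up and preview}

\subsection{Problem set-up and some examples}

The unknown state lies in a known, nonempty, compact and convex set $\cS$ of $d\times d$ density matrices. The main case is the set of all states. We write
\[
\theta_i(\rho):=\tr(O_i\rho),\qquad\onorm{A}:=\max_{i\le m}|\tr(O_iA)| .
\]
A \emph{measurement} is a finite family $M=(M_y)$ of positive semidefinite matrices with sum $I$. On the state $\rho$ it returns $y$ with probability $\tr(\rho M_y)$. We fix an arbitrary nonempty class $\cM$ of measurements.

A \emph{protocol} chooses each measurement $M^{(t)}\in\cM$, and finally an estimate $\widehat\theta\in\mathbb{R}^m$, as measurable functions of a random seed and the earlier outcomes. Let $n^*(\eps,\delta)$ be the least number of copies for which some protocol satisfies
\[
\Prob_\rho\Big(\max_{i\le m}|\widehat\theta_i-\theta_i(\rho)|\le\eps\Big)\ge1-\delta\qquad\text{for all }\rho\in\cS .
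\]

A \emph{design} is a finitely supported probability distribution $\nu$ on $\cM$. To run it, one draws $M\sim\nu$, measures, and records $z=(M,y)$. This is again a measurement, with effects $E_z=\nu(M)M_y$ and outcome law $p^\nu_\rho(z)=\tr(\rho E_z)$. We write $\E_\rho$ and $\var_\rho$ for the mean and variance under this law, and set
\[
H_\nu^2(\rho,\sigma):=H^2(p^\nu_\rho,p^\nu_\sigma)=\sum_M\nu(M)\,H_M^2(\rho,\sigma).
\]

The freedom to choose $\cM$ and $\cS$ covers several models.
\begin{description}
\item[Unrestricted measurements:] Take all measurements. Allowing continuous outcomes changes nothing, since in finite dimension such a measurement can be simulated by a random choice among measurements with finitely many outcomes~\cite{CDS}.
\item[Hardware constraints:] Take product measurements, stabilizer measurements, shallow circuits, or noisy versions of any of these.
\item[Classical information constraints:] Take diagonal states and diagonal effects. The measurements are then channels, and $\cM$ may consist of the locally private channels or of the $b$-bit quantizers. Our protocols become sequentially interactive protocols for answering $m$ linear queries.
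\end{description}

\subsection{From the Cram\'er--Rao bound to a modulus}

\paragraph{The high-precision formula:} A real function $f$ of the outcome is unbiased for $O_i$ if $\sum_zf(z)E_z=O_i$. The worst-case Cram\'er--Rao variance is
\begin{equation}
\label{EqnGamma}
\Gamma:=\sup_{\sigma\in\cS}\ \inf_\nu\ \max_{i\le m}\ \inf\big\{\var_\sigma(f):f\text{ is unbiased for }O_i\big\}.
\end{equation}
The design in this expression may depend on $\sigma$. At high precision this is legitimate, because a negligible fraction of the copies locates the state.

\paragraph{A formula for every precision:} We keep the same order of optimization, but replace the variance by a Hellinger separation. Define
\begin{equation}
\label{EqnDelta}
\Delta(\eps):=\inf_{\sigma\in\cS}\ \sup_\nu\ \inf_{\substack{\rho,\rho'\in\cS\\ \onorm{\rho-\rho'}\ge2\eps}}\big\{H_\nu^2(\rho,\sigma)+H_\nu^2(\rho',\sigma)\big\},
\qquad N(\eps):=\frac1{\Delta(\eps)} .
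\end{equation}
Roughly, $N(\eps)$ copies suffice to rule out at least one member of any well-separated pair, provided that the design is tuned to the true state. We prove that, for $\eta\in(0,\frac12]$ and $\delta\in(0,\frac18]$,
\begin{equation}
\label{EqnSummary}
\frac{\eta}{72}\,N\big((1+\eta)\eps\big)\log\frac1\delta\ \le\ n^*(\eps,\delta)\ \le\ 36\,N\big((1-\eta)\eps\big)\log\frac{8m}{\eta\delta}.
\end{equation}
Thus not knowing which design to use costs at most a logarithmic factor, even when the number of copies is far too small to locate the state.

We use two simple properties of $N$. First, if $\cS$ contains a pair at distance at least $2\eps$, then $\Delta(\eps)\le2$ and so $N(\eps)\ge\frac12$. Otherwise $N(\eps)=0$. Second,
\begin{equation}
\label{EqnScaling}
N(\lambda\eps)\le N(\eps)/\lambda\qquad\text{for all }\lambda\ge1 .
\end{equation}
To see this, shrink $\rho$ and $\rho'$ towards $\sigma$ by the factor $1/\lambda$. Their distance is divided by $\lambda$, and by convexity each squared Hellinger distance is divided by at least $\lambda$.

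\section{Main results and their consequences}

\subsection{Lower bounds}

\subsubsection{A bound for all adaptive protocols}

\begin{theorem}
\label{ThmLower}
For all $\eps>0$, $\eta\in(0,\frac12]$ and $\delta\in(0,\frac18]$, we have
\[
n^*(\eps,\delta)\ge\frac{\eta}{72}\,N\big((1+\eta)\eps\big)\log\frac1\delta .
\]
\end{theorem}
\noindent The proof is in Section~\ref{SecProofLower}.

The argument compares a single reference state $\sigma$ with its perturbations. This is the usual route to lower bounds in the subject, where $\sigma$ is typically maximally mixed. Theorem~\ref{ThmUpper} will show that, with the right $\sigma$, this route never loses more than a logarithmic factor.

\subsubsection{Explicit representation through bias, variance and range}

Fix a design. We say that two functions $f^-,f^+$ of its outcome \emph{bracket} $O_i$ if
\[
\E_\rho f^-\le\theta_i(\rho)\le\E_\rho f^+\qquad\text{for all }\rho\in\cS .
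\]
When $\cS$ contains all states, this is the matrix inequality $\sum_zf^-(z)E_z\preceq O_i\preceq\sum_zf^+(z)E_z$. Define the Bernstein cost of a function by
\[
c_{\sigma,\eps}(f):=\frac{\var_\sigma(f)}{\eps^2}+\frac{\|f-\E_\sigma f\|_\infty}{\eps},
\]
and set
\[
V(\eps):=\sup_{\sigma\in\cS}\inf_\nu\max_{i\le m}\inf\Big\{c_{\sigma,\eps}(f^-)+c_{\sigma,\eps}(f^+):\ f^\pm\text{ bracket }O_i,\ \ \E_\sigma[f^+-f^-]\le\eps\Big\}.
\]
The innermost problem is convex, and it is a semidefinite program when $\cS$ contains all states.

\begin{proposition}
\label{PropDual}
For all $\eps>0$, we have $\frac25V(4\eps)\le N(\eps)\le40\,V(\eps)$.
\end{proposition}
\noindent The proof is in Section~\ref{SecProofDual}.

Compared with~\eqref{EqnGamma}, the estimators may be biased, as long as the bias has a known sign and is small at the reference state. In exchange, their range is charged. Both changes disappear as $\eps\to0$, as the next result confirms.

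\begin{proposition}
\label{PropLimit}
Suppose that $\cS$ contains all states, and that the effects of the measurements in $\cM$ span the Hermitian matrices. Then
\[
\frac{\Gamma}{160}\le\liminf_{\eps\to0}\eps^2N(\eps)\le\limsup_{\eps\to0}\eps^2N(\eps)\le80\,\Gamma .
\]
\end{proposition}
\noindent The proof is in Section~\ref{SecProofLimit}. This limit is a consistency check with the high-precision theory of~\cite{CGZ}, and we claim no novelty for it.

\subsection{Attaining the lower bound}

\subsubsection{Many tests at once}

Let $\cS_{k,0}$ and $\cS_{k,1}$, for $k=1,\dots,K$, be nonempty compact convex subsets of $\cS$. Assume that, for some $r>0$ and every $k$,
\begin{equation}
\label{EqnSeparated}
\onorm{\rho-\rho'}\ge2r\qquad\text{whenever }\rho\in\cS_{k,0}\text{ and }\rho'\in\cS_{k,1}.
\end{equation}
We want bits $\widehat b_1,\dots,\widehat b_K$ such that $\widehat b_k=b$ whenever the true state lies in $\cS_{k,b}$. Running the tests one after another would multiply the cost by $K$. Instead, we keep a weight $w_k$ and a score $\ell_k$ for each test, and let the weights determine the next design.

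For $\beta\in[0,1)$, let $p^{\nu,\beta}_\rho$ be the outcome law of $\nu$ when, with probability $\beta$, the outcome is replaced by a uniformly random one. This noise serves only to make all probabilities positive. Let $\brho=(\rho_{k,b})$ range over the product of the sets $\cS_{k,b}$, and let $w$ be a probability vector. Writing $p_{k,b}:=p^{\nu,\beta}_{\rho_{k,b}}$, define
\begin{equation}
\label{EqnF}
g_k(z):=\big(p_{k,0}(z)\,p_{k,1}(z)\big)^{1/4},\qquad G(z):=\sum_{k}w_kg_k(z),\qquad F_w(\nu,\beta;\brho):=\sum_zG(z)^2 .
\end{equation}

\begin{center}
\fbox{\parbox{0.92\textwidth}{
Start from $w_k=1/K$ and $\ell_k=0$. Perform the following steps $n$ times.

\smallskip
{\bf Step I:} Choose a design $\nu$ and $\beta\in(0,1)$ with $\max_{\brho}F_w(\nu,\beta;\brho)\le1-\Delta(r)/4$.

\smallskip
{\bf Step II:} Choose a maximizer $\brho$, and form $p_{k,b}$, $g_k$ and $G$ as in~\eqref{EqnF}.

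\smallskip
{\bf Step III:} Run $\nu$ with noise $\beta$ on a fresh copy, and call the outcome $z$.

\smallskip
{\bf Step IV:} For every $k$, update
\[
w_k\leftarrow w_k\,\frac{g_k(z)}{G(z)},\qquad\ell_k\leftarrow\ell_k+\frac12\log\frac{p_{k,1}(z)}{p_{k,0}(z)} .
\]
At the end, output $\widehat b_k=1$ if $\ell_k>0$, and $\widehat b_k=0$ otherwise.
}}
\end{center}

\begin{theorem}
\label{ThmTests}
Suppose that~\eqref{EqnSeparated} holds and $\Delta(r)>0$. Then Step I can always be carried out. Moreover, for every $k$, every $b\in\{0,1\}$ and every $\rho\in\cS_{k,b}$,
\[
\Prob_\rho(\widehat b_k\ne b)\le K\exp\Big(-\frac{n}{8N(r)}\Big).
\]
\end{theorem}
\noindent The proof is in Section~\ref{SecProofTests}.

The design used in a given round may carry no information about test $k$, so the score $\ell_k$ need not drift in the right direction. In such a round, however, the weight $w_k$ tends to grow. The proof tracks the ratio $e^{\ell_k}/w_k$ when $b=0$, and $e^{-\ell_k}/w_k$ when $b=1$. This ratio contracts in expectation in every round, for all $k$ simultaneously. A weight starts at $1/K$ and cannot exceed one, which accounts for the prefactor $K$.

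\subsubsection{From tests to estimates}

We apply Theorem~\ref{ThmTests} to the tests $\theta_i(\rho)\le x-r$ against $\theta_i(\rho)\ge x+r$, where $x$ runs over a grid, and we halve the scale from one stage to the next.

\begin{theorem}
\label{ThmUpper}
For all $\eps>0$, $\eta\in(0,\frac12]$ and $\delta\in(0,1)$, we have
\[
n^*(\eps,\delta)\le36\,N\big((1-\eta)\eps\big)\log\frac{8m}{\eta\delta}.
\]
\end{theorem}
\noindent The proof is in Section~\ref{SecProofUpper}.

Theorems~\ref{ThmLower} and~\ref{ThmUpper} together give~\eqref{EqnSummary}. Apart from $N$ itself, no term depends on the dimension or on the norms of the observables. For fixed $\eta$ and $\delta\le1/m$, the logarithms in the two bounds have the same order. We keep track of $\eta$ because $N$ can change by a factor of order $d$ under an arbitrarily small change of $\eps$, as Section~\ref{SecPauli} shows.

\subsection{Consequences for some concrete problems}

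The three corollaries below are proved in Appendix~\ref{AppExamples}.

\subsubsection{Estimation reduces to certification}

In the certification problem a state $\sigma\in\cS$ is given. One must decide whether $\rho=\sigma$ or $\onorm{\rho-\sigma}\ge\eps$, with error probability at most $\frac18$ in either case. Let $n_{\rm cert}(\eps)$ be the least number of copies that suffices for every $\sigma$, where the protocol may depend on $\sigma$.

\begin{corollary}
\label{CorCert}
We have $n_{\rm cert}(3\eps)\le n^*(\eps,\frac18)$ and
\[
n^*(2\eps,\delta)\le576\,n_{\rm cert}(\eps)\log\frac{24m}{\delta}.
\]
\end{corollary}

A certifier may reject for any reason, and need not learn which observable has changed or by how much. Nevertheless, the existence of cheap certifiers for all states implies the existence of a cheap estimator.

\subsubsection{Weighted Pauli observables}
\label{SecPauli}

Let $d$ be a power of two. Let the observables be $a_PP$, where $P$ ranges over a set of non-identity Pauli operators and $a_P>0$. For a design with nonzero effects $E_z$, define
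\[
\chi_\nu(P):=\sum_z\frac{(\tr E_zP)^2}{d\,\tr E_z},\qquad
\Xi(\eps):=\inf_\nu\ \max_{P:\,a_P\ge\eps}\ \frac{a_P^2}{\chi_\nu(P)},
\]
where an empty maximum is zero.

\begin{corollary}
\label{CorPauli}
If $\cS$ contains all states and $\cM$ is closed under conjugation by Pauli operators, then
\[
\Xi(\eps)/\eps^2\le N(\eps)\le4\,\Xi(\eps)/\eps^2 .
\]
\end{corollary}

For unit weights and unrestricted measurements, this recovers the single-copy characterization of~\cite{CGY}. With unequal weights, the observables of weight below $\eps$ drop out.

For example, give weight one to a single Pauli operator and weight $a<1$ to all the other non-identity ones, and allow all measurements. For $a<\eps\le1$ we get $N(\eps)\le4/\eps^2$. For $\eps\le a$ we get $N(\eps)\ge(d+1)a^2/\eps^2$. Indeed, $\sum_{P\ne I}(\tr EP)^2\le(d-1)(\tr E)^2$ for $E\succeq0$, so $\sum_{P\ne I}\chi_\nu(P)\le d-1$, and some $P$ has $\chi_\nu(P)\le1/(d+1)$. By Proposition~\ref{PropLimit}, the Cram\'er--Rao formula overstates the cost at accuracy $\eps=2a\le1$ by a factor of order at least $a^2d$.

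\subsubsection{The logarithmic factor is necessary}

\begin{corollary}
\label{CorTomo}
Let $\cS$ contain all states and $\cM$ all measurements. There are universal constants $c,\eps_0>0$ with the following property. For every sufficiently large power of two $d$, there is a list of $m\le5^{d^2}$ observables such that, for all $\eps\le\eps_0$,
\[
n^*(\eps,\tfrac18)\ge c\,d^2\,N(\eps/2)>0 .
\]
\end{corollary}

The list encodes full tomography in trace distance, for which Theorem~\ref{ThmUpper} gives the optimal order $d^3/\eps^2$. At the other extreme, listing one observable $m$ times changes neither $n^*$ nor $N$. So neither side of~\eqref{EqnSummary} can be improved by a factor that grows with $m$.

\section{Proofs}

We use the following form of Fan's minimax theorem~\cite{Fan}. Let $X$ be a convex set and $Y$ a compact convex subset of a Euclidean space. If $F:X\times Y\to\mathbb{R}$ is convex in $x$, and is concave and continuous in $y$, then $\inf_x\max_yF=\max_y\inf_xF$.

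\subsection{Proof of Theorem~\ref{ThmLower}}
\label{SecProofLower}

For a given protocol, let $\Prob_\rho$ denote the joint law of the seed and the outcomes. The first step replaces the protocol by a single design.

\begin{lemma}
\label{LemTranscript}
Fix a protocol using $n$ copies, a state $\sigma\in\cS$ and $\zeta>0$. There is a design $\nu$ such that, for all $\rho\in\cS$ and $a\in[\frac12,1)$,
\[
\KL{\Prob_\sigma}{\Prob_{\sigma+a(\rho-\sigma)}}\le\frac{4n}{1-a}\big\{H_\nu^2(\rho,\sigma)+\zeta\big\}.
\]
\end{lemma}

\begin{proof}
We may assume $n\ge1$. For probability vectors $p,q$, the mixture $u=q+a(p-q)$ satisfies $u\ge(1-a)(p+q)$. Bounding the divergence by the $\chi^2$-divergence and using~\eqref{EqnTH} gives
\[
\KL{q}{u}\le\sum_z\frac{(q(z)-u(z))^2}{u(z)}\le\frac{T(p,q)}{1-a}\le\frac{4H^2(p,q)}{1-a}.
\]
Outcome laws are affine in the state. Hence, by the chain rule, the divergence in the lemma is at most $4nh(\rho)/(1-a)$, where
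\[
h(\rho):=\frac1n\sum_{t=1}^n\E\big[H^2_{M^{(t)}}(\rho,\sigma)\big]
\]
and the expectation is over the measurements chosen under $\Prob_\sigma$.

It remains to approximate $h$ using a finitely supported design. For every measurement $M$, the Cauchy--Schwarz inequality gives
\[
|H_M^2(\rho,\sigma)-H_M^2(\tilde\rho,\sigma)|\le\Big\|\sqrt{p^M_\rho}-\sqrt{p^M_{\tilde\rho}}\Big\|_2\le\|\rho-\tilde\rho\|_1^{1/2}.
\]
Take a finite $(\zeta/2)^2$-net of $\cS$ in trace norm. The mean of a bounded random vector in a finite-dimensional space lies in the convex hull of its range. So there is a design $\nu$ with $H_\nu^2(\cdot,\sigma)=h$ on the net. The last display then gives $h\le H_\nu^2(\cdot,\sigma)+\zeta$ on all of $\cS$.
\end{proof}

Now take a protocol that achieves $(\eps,\delta)$ with $n$ copies. We may assume that $\cS$ contains a pair at distance at least $2(1+\eta)\eps$, since otherwise the bound is zero. Fix $\sigma\in\cS$ and $\zeta>0$, and let $\nu$ be the design from Lemma~\ref{LemTranscript}.

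Consider any $\rho,\rho'\in\cS$ with $\onorm{\rho-\rho'}\ge2(1+\eta)\eps$. Set $a=1/(1+\eta/2)$, so that $1-a\ge\eta/3$. The states $\tau=\sigma+a(\rho-\sigma)$ and $\tau'=\sigma+a(\rho'-\sigma)$ lie in $\cS$, and $\onorm{\tau-\tau'}>2\eps$. Thus the estimate cannot be $\eps$-accurate for both. For one of them, say $\tau$, the event that it is not $\eps$-accurate has probability at least $\frac12$ under $\Prob_\sigma$. The same event has probability at most $\delta$ under $\Prob_\tau$. By data processing and $\delta\le\frac18$,
\[
\KL{\Prob_\sigma}{\Prob_\tau}\ge\frac12\log\frac1{4\delta(1-\delta)}\ge\frac16\log\frac1\delta .
\]
Combining this with Lemma~\ref{LemTranscript} gives
\[
\frac16\log\frac1\delta\le\frac{12n}{\eta}\big\{H_\nu^2(\rho,\sigma)+H_\nu^2(\rho',\sigma)+\zeta\big\}.
\]
The design $\nu$ does not depend on the pair. Since $\zeta$ and $\sigma$ are arbitrary, we conclude that $\Delta((1+\eta)\eps)\ge\eta\log(1/\delta)/(72n)$, which is the claim. \qed

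\subsection{Proof of Propositions~\ref{PropDual} and~\ref{PropLimit}}

\subsubsection{Proof of Proposition~\ref{PropDual}}
\label{SecProofDual}

\paragraph{Upper bound on $N$:} Let $v>V(\eps)$, and fix $\sigma$. Choose a design for which every $O_i$ has a bracket of total cost at most $v$ with $\E_\sigma[f^+-f^-]\le\eps$. Take a pair with $\onorm{\rho-\rho'}\ge2\eps$. After exchanging the two states if necessary, $\theta_i(\rho)-\theta_i(\rho')\ge2\eps$ for some $i$. The bracket for this $i$ gives
\begin{equation}
\label{EqnBracketGap}
(\E_\rho f^+-\E_\sigma f^+)+(\E_\sigma f^--\E_{\rho'}f^-)\ge\eps .
\end{equation}
Suppose that a function $g$ has mean zero under $q$. The identity $p-q=2\sqrt q(\sqrt p-\sqrt q)+(\sqrt p-\sqrt q)^2$ yields
\[
|\E_pg|\le2\sqrt{2H^2(p,q)\var_q(g)}+2H^2(p,q)\|g\|_\infty .
\]
One of the two terms in~\eqref{EqnBracketGap} is at least $\eps/2$. Let $H^2$ be the corresponding squared distance to $\sigma$, and put $x=\sqrt{2vH^2}$. The variance of the corresponding function is at most $v\eps^2$, and its centred sup-norm is at most $v\eps$. Therefore $2x+x^2\ge\frac12$, which forces $x^2\ge\frac1{20}$. Hence $H^2\ge1/(40v)$, and so $N(\eps)\le40v$.

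\paragraph{Lower bound on $N$:} We may assume $\Delta(\eps)>0$. Fix $\gamma\in(0,\Delta(\eps))$ and $\sigma\in\cS$. Choose a design for which the innermost infimum in~\eqref{EqnDelta} is at least $\gamma$. Write $q=p_\sigma^\nu$ and $p_\rho=p_\rho^\nu$, and fix $i$.

Suppose that $\theta_i(\rho)-\theta_i(\sigma)=2\eps\lambda$ with $\lambda\ge1$. The states $\sigma+(\rho-\sigma)/\lambda$ and $\sigma$ form an admissible pair, so convexity gives $\gamma\le H^2(p_\rho,q)/\lambda$. Together with~\eqref{EqnTH}, this shows that every $\rho\in\cS$ satisfies
\[
\theta_i(\rho)-\theta_i(\sigma)-2\eps\le\frac\eps\gamma\,T(p_\rho,q)
=\frac\eps\gamma\max_{\|u\|_\infty\le1}\sum_z\big\{2u\,(p_\rho-q)-u^2(p_\rho+q)\big\}(z).
\]
The last sum is affine in $\rho$ and concave in $u$. By the minimax theorem, a single function $u$ with $\|u\|_\infty\le1$ satisfies the inequality for all $\rho\in\cS$. Taking $\rho=\sigma$ gives $\E_\sigma u^2\le\gamma$. Dropping the quadratic term shows that
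\[
f^+:=\theta_i(\sigma)+2\eps+\frac{2\eps}\gamma\,(u-\E_\sigma u)
\]
satisfies $\E_\rho f^+\ge\theta_i(\rho)$ on $\cS$. We have $\var_\sigma(f^+)\le4\eps^2/\gamma$ and $\|f^+-\E_\sigma f^+\|_\infty\le4\eps/\gamma$, so that $c_{\sigma,4\eps}(f^+)\le5/(4\gamma)$.

The same construction applied to $-O_i$ gives $f^-$, and then $\E_\sigma[f^+-f^-]=4\eps$. Thus $V(4\eps)\le5/(2\gamma)$. Letting $\gamma$ increase to $\Delta(\eps)$ completes the proof. \qed

\subsubsection{Proof of Proposition~\ref{PropLimit}}
\label{SecProofLimit}

Fix a design $\nu_0$ whose effects span the Hermitian matrices. Its existence shows that $\Gamma<\infty$.

For the upper bound, let $\zeta>0$. Each state $\sigma$ has a design and unbiased functions $f_1,\dots,f_m$ with $\var_\sigma(f_i)<\Gamma+\zeta$, and these inequalities persist near $\sigma$. By compactness, finitely many such choices serve all states. Their functions have oscillation at most some finite $B$. Taking $f^\pm=f_i$ gives $V(\eps)\le2(\Gamma+\zeta)/\eps^2+2B/\eps$, and Proposition~\ref{PropDual} applies.

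For the lower bound, fix $\sigma$ and put $\sigma'=(\sigma+I/d)/2$. By Proposition~\ref{PropDual} applied at $\sigma'$, there are a design $\nu$ and functions $f_i^+$ such that
\[
A_i:=\sum_zf_i^+(z)E_z-O_i\succeq0,\qquad\tr(\sigma'A_i)\le4\eps,\qquad\var_{\sigma'}(f_i^+)\le16\eps^2\big(\tfrac52N(\eps)+1\big).
\]
In particular $\tr A_i\le8d\eps$. Hence $A_i$ has an unbiased function $h_i$ under $\nu_0$ with $\|h_i\|_\infty\le C_0\eps$, where $C_0$ depends only on $\nu_0$ and $d$.

Let $c_i=\E_{\sigma'}f_i^+$. Toss a fair coin, and either run $\nu$ and report $c_i+2(f_i^+-c_i)$, or run $\nu_0$ and report $c_i-2h_i$. The report is unbiased for $O_i$. Since $\sigma\preceq2\sigma'$, its variance at $\sigma$ is at most $4\var_{\sigma'}(f_i^+)+2C_0^2\eps^2$. Averaging over the coin given the outcome produces an unbiased function for the design $(\nu+\nu_0)/2$, with no larger variance. Therefore $\Gamma\le160\,\eps^2N(\eps)+(64+2C_0^2)\eps^2$, and the claim follows. \qed

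\subsection{Proof of Theorem~\ref{ThmTests}}
\label{SecProofTests}

Write $\Delta=\Delta(r)$. By~\eqref{EqnSeparated} we have $\Delta\le2$. All the probabilities $p_{k,b}(z)$ in the procedure are positive, so $w$ remains a probability vector with positive entries. The proof rests on two lemmas.

\begin{lemma}
\label{LemDesign}
For every probability vector $w$, there are a design $\nu$ and $\beta\in(0,1)$ such that $\max_{\brho}F_w(\nu,\beta;\brho)\le1-\Delta/4$.
\end{lemma}

\begin{lemma}
\label{LemContraction}
Let $\Phi_{k,0}=e^{\ell_k}/w_k$ and $\Phi_{k,1}=e^{-\ell_k}/w_k$, and let $\Phi'_{k,b}$ denote these quantities after one more round. If the true state lies in $\cS_{k,b}$, then
\[
\E\big[\Phi'_{k,b}\mid\text{\rm earlier rounds}\big]\le e^{-\Delta/8}\,\Phi_{k,b}.
\]
\end{lemma}

\subsubsection{Main argument}

Lemma~\ref{LemDesign} shows that Step I is feasible. Let the true state lie in $\cS_{k,b}$. Initially $\Phi_{k,b}=K$, so Lemma~\ref{LemContraction} bounds its expectation after $n$ rounds by $Ke^{-n\Delta/8}$. If $\widehat b_k\ne b$, then the exponent in $\Phi_{k,b}$ is nonnegative. Since $w_k\le1$, this gives $\Phi_{k,b}\ge1$. Markov's inequality completes the proof. \qed

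\subsubsection{Proof of Lemma~\ref{LemDesign}}

First take $\beta=0$. Expanding the square in~\eqref{EqnF} gives
\[
F_w(\nu,0;\brho)=\sum_z\sum_{j,k}w_jw_k\big(p_{j,0}\,p_{j,1}\,p_{k,0}\,p_{k,1}\big)^{1/4}(z).
\]
The geometric mean is continuous, concave and homogeneous of degree one. Hence $F_w(\nu,0;\brho)$ is continuous and concave in $\brho$, and affine in $\nu$.

Fix $\brho$, and consider the reference state
\[
\sigma:=\sum_k\frac{w_k}2(\rho_{k,0}+\rho_{k,1}),
\]
which lies in $\cS$ by convexity. For any design, its outcome law is $q=\sum_k\frac{w_k}2(p_{k,0}+p_{k,1})$. The arithmetic--geometric mean inequality and the concavity of the square root give
\[
G\le\bar G\le\sqrt q,\qquad\text{where }\bar G:=\sum_k\frac{w_k}2\big(\sqrt{p_{k,0}}+\sqrt{p_{k,1}}\big).
\]
Consequently
\[
F_w(\nu,0;\brho)\le\sum_z\bar G(z)\sqrt{q(z)}=1-\frac12\sum_kw_k\big\{H_\nu^2(\rho_{k,0},\sigma)+H_\nu^2(\rho_{k,1},\sigma)\big\}.
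\]
By~\eqref{EqnSeparated}, each pair $(\rho_{k,0},\rho_{k,1})$ is admissible in the definition~\eqref{EqnDelta} of $\Delta(r)$. That definition provides, for this $\sigma$ and any $\gamma<\Delta$, one design for which all $K$ expressions in braces are at least $\gamma$. Thus $\inf_\nu F_w(\nu,0;\brho)\le1-\Delta/2$ for every $\brho$.

By the minimax theorem, some design $\nu$ has $\max_{\brho}F_w(\nu,0;\brho)\le1-\Delta/3$. This design has finitely many outcomes, so $F_w(\nu,\beta;\brho)$ is jointly continuous in $(\beta,\brho)$. By compactness, any sufficiently small $\beta>0$ has the required property. \qed

\subsubsection{Proof of Lemma~\ref{LemContraction}}

By symmetry we may take $b=0$. Let $\rho\in\cS_{k,0}$ be the true state. Conditionally on the earlier rounds, the outcome $z$ has law $p:=p_\rho^{\nu,\beta}$. Since $g_k^2=\sqrt{p_{k,0}p_{k,1}}$, the update in Step IV gives
\begin{equation}
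\label{EqnRatio}
\frac{\Phi'_{k,0}}{\Phi_{k,0}}=\sqrt{\frac{p_{k,1}(z)}{p_{k,0}(z)}}\cdot\frac{G(z)}{g_k(z)}=\frac{G(z)\,g_k(z)}{p_{k,0}(z)} .
\end{equation}

This ratio is proportional to a partial derivative of the function maximized in Step II. Indeed, all probabilities are positive, and
\[
\frac{\partial\,G(z)^2}{\partial p_{k,0}(z)}=\frac{w_k}2\cdot\frac{G(z)\,g_k(z)}{p_{k,0}(z)} .
\]
Move $\rho_{k,0}$ along the segment towards $\rho$, keeping the other states fixed. The segment stays in the convex set $\cS_{k,0}$, and the law $p_{k,0}$ moves linearly towards $p$. Since $\brho$ is a maximizer, the derivative of $F_w$ in this direction is nonpositive. Dividing by $w_k/2$, we obtain
\[
\sum_z\frac{G(z)\,g_k(z)}{p_{k,0}(z)}\,\big(p(z)-p_{k,0}(z)\big)\le0 .
\]
Therefore the conditional expectation of the ratio~\eqref{EqnRatio} is at most
\[
\sum_zG(z)\,g_k(z)\le\Big(\sum_zG(z)^2\Big)^{1/2}\Big(\sum_z\sqrt{p_{k,0}(z)p_{k,1}(z)}\Big)^{1/2}\le\sqrt{1-\Delta/4}\le e^{-\Delta/8}.
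\]
Here we used the Cauchy--Schwarz inequality, the guarantee of Step I, and the fact that the Hellinger affinity of two probability vectors is at most one. \qed

\subsection{Proof of Theorem~\ref{ThmUpper}}
\label{SecProofUpper}

Assume that $N((1-\eta)\eps)<\infty$, since otherwise there is nothing to prove. Let $R:=\max_{\rho,\rho'\in\cS}\onorm{\rho-\rho'}$. The midpoint of the interval $\theta_i(\cS)$ is within $R/2$ of $\theta_i(\rho)$. If $R\le2\eps$, these midpoints solve the problem with no copies, so we assume $R>2\eps$.

Put $\eps_j:=2^j\eps$ and $r_j:=(1-\eta)\eps_j$. Let $J$ be the least nonnegative integer with $4\eps_J\ge R$. Then $2r_j<R$ for all $j\le J$, and by~\eqref{EqnScaling},
\begin{equation}
\label{EqnStages}
\tfrac12\le N(r_j)\le2^{-j}N(r_0).
\end{equation}
We run stages $j=J,J-1,\dots,0$. Stage $j$ receives estimates $c_i$ that should be within $2\eps_j$ of $\theta_i(\rho)$, and returns estimates that should be within $\eps_j$. Stage $J$ receives the midpoints.

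\paragraph{One stage:} Let $L:=\lceil4/\eta\rceil$, and define the grid $x_{i,l}:=c_i-2\eps_j+l\eta\eps_j$ for $0\le l\le L$. For each $i$ and each $1\le l\le L-1$, consider the test with sides
\[
\{\rho\in\cS:\theta_i(\rho)\le x_{i,l}-r_j\}\ \ \text{(side 0)},\qquad\{\rho\in\cS:\theta_i(\rho)\ge x_{i,l}+r_j\}\ \ \text{(side 1)}.
\]
Call an answer \emph{wrong} if the true state lies on the other side. If one side of a test is empty, we answer with the other side, which is never wrong.

The remaining tests satisfy~\eqref{EqnSeparated} with $r=r_j$, and there are at most $K_0:=4m/\eta$ of them. We apply Theorem~\ref{ThmTests} to these tests with
\[
n_j:=\Big\lceil8N(r_j)\log\frac{2^{j+1}K_0^2}{\delta}\Big\rceil
\]
fresh copies. By a union bound, and conditionally on the earlier stages, some answer is wrong with probability at most $2^{-j-1}\delta$.

For each $i$, let $l$ be the largest index answered with $1$, or let $l=0$ if there is none. The stage returns $x_{i,l}$. Suppose that its input was accurate and that no answer was wrong. Then $\theta_i(\rho)\ge x_{i,l}-r_j$, either by the answer at $l$ or because $l=0$. Likewise $\theta_i(\rho)\le x_{i,l+1}+r_j=x_{i,l}+\eps_j$, either by the answer at $l+1$ or because $l+1=L$. So the output is within $\eps_j$ of $\theta_i(\rho)$.

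\paragraph{All stages:} By induction, the output of stage $0$ is $\eps$-accurate with probability at least $1-\delta$. Since $N(r_j)\ge\frac12$ and $K_0\ge8$, we have $n_j\le9N(r_j)\log(2^{j+1}K_0^2/\delta)$. Using~\eqref{EqnStages},
\[
\sum_{j=0}^Jn_j\le9N(r_0)\sum_{j\ge0}2^{-j}\Big\{(j+1)\log2+\log\frac{K_0^2}\delta\Big\}
=18N(r_0)\log\frac{4K_0^2}\delta\le36N(r_0)\log\frac{8m}{\eta\delta}.
\]
This completes the proof. \qed

\section{Discussion}

The cost of adaptive single-copy shadow tomography is determined, up to a necessary logarithmic factor, by how well one measurement can separate states around a known reference state. The proofs use two structural facts: the set of candidate states is convex, and outcome probabilities are affine in the state. Several questions lie outside their reach.
\begin{itemize}
\item Our results concern the number of copies only. Each round requires a convex--concave problem over designs and $d\times d$ matrices, and we make no claim about running time. It would be useful to find structured families for which this problem can be solved in time polylogarithmic in $d$.
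\item For a measurement on two or more copies, the outcome probabilities are no longer affine in the state, and both Lemma~\ref{LemDesign} and Lemma~\ref{LemContraction} break down. We do not know a corresponding characterization for such measurements.
\item Both ends of~\eqref{EqnSummary} are attained, so $N$ and $m$ alone cannot determine the cost up to a constant factor. A sharper formula would have to measure how many of the observables are effectively distinct.
\end{itemize}

\appendix

\section{Proofs for the examples}
\label{AppExamples}

Several of these proofs use the bound $H^2(p,q)\le\frac12\sum_z(p(z)-q(z))^2/q(z)$.

\subsection{The single-detector example}
\label{AppDetector}

Given $\sigma$, run test $k$ with probability $\nu_k\ge\theta_k(\sigma)/2+1/(2m)$. Let $f_k$ equal $1/\nu_k$ if test $k$ is run and returns the outcome $O_k$, and zero otherwise. This function is unbiased for $O_k$, and it satisfies $\var_\sigma(f_k)\le2$ and $0\le f_k\le2m$. Hence $\Gamma\le2$ and $V(\eps)\le4/\eps^2+4m/\eps$. Proposition~\ref{PropDual} gives the upper bound in~\eqref{EqnDetector}.

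For the lower bound, first take $\sigma=\rho'=\proj0$. Any design has $\nu_k\le1/m$ for some $k$. For $\rho=(1-2\eps)\sigma+2\eps O_k$ we get $H_\nu^2(\rho,\sigma)=\nu_k(1-\sqrt{1-2\eps})\le2\eps/m$, so that $N(\eps)\ge m/(2\eps)$.

Next, put $\sigma_k=(\proj0+O_k)/2$ and $A_k=O_k-\proj0$. The states $\sigma_1\pm\eps A_1$ each have squared Hellinger distance at most $2\eps^2$ from $\sigma_1$, under any design. So $N(\eps)\ge1/(4\eps^2)$.

Finally, a nonadaptive protocol runs some test $k$ at most $n/m$ times in expectation. Only this test distinguishes $\sigma_k$ from $\sigma_k+3\eps A_k$, so the divergence between the two transcripts is $O(n\eps^2/m)$. Accuracy $\eps$ with probability $\frac78$ therefore requires $n=\Omega(m/\eps^2)$.

\subsection{Proof of Corollary~\ref{CorCert}}

An estimator yields a certifier by accepting when $\max_i|\widehat\theta_i-\theta_i(\sigma)|\le\eps$. This proves the first claim.

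For the second, let $n=n_{\rm cert}(\eps)<\infty$. Fix $\sigma$ and $\zeta>0$, and apply Lemma~\ref{LemTranscript} to a certifier for $\sigma$. In any pair at distance at least $8\eps/3$, one state $\rho$ is at distance at least $4\eps/3$ from $\sigma$. The certifier must reject $\tau=\sigma+\frac34(\rho-\sigma)$ with probability at least $\frac78$. Hence
\[
1\le\tfrac34\log7\le\KL{\Prob_\sigma}{\Prob_\tau}\le16n\big\{H_\nu^2(\rho,\sigma)+\zeta\big\}.
\]
It follows that $N(4\eps/3)\le16n$. Now apply Theorem~\ref{ThmUpper} with accuracy $2\eps$ and $\eta=\frac13$. \qed

\subsection{Proof of Corollary~\ref{CorPauli}}

Take $\sigma=I/d$. If $a_P\ge\eps$, then $(I\pm(\eps/a_P)P)/d$ are states at distance $2\eps$ from each other. Each has squared Hellinger distance at most $\eps^2\chi_\nu(P)/(2a_P^2)$ from $\sigma$. This proves the lower bound.

For the upper bound, conjugate a given design by a uniformly random Pauli operator. This leaves every $\chi_\nu(P)$ unchanged. For the resulting design, put $s(z)=\tr(E_zP)/\tr E_z$. Expanding the effects in the Pauli basis shows that
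\[
\sum_zs(z)E_z=\chi_\nu(P)\,P,\qquad\sum_zs(z)^2E_z=\chi_\nu(P)\,I .
\]
If $\onorm{\rho-\rho'}\ge2\eps$, then $a_P|\tr P(\rho-\rho')|\ge2\eps$ for some $P$, and this forces $a_P\ge\eps$. Let $p$ and $p'$ be the two outcome laws. By the Cauchy--Schwarz inequality,
\[
\frac{2\eps\chi_\nu(P)}{a_P}\le|\E_ps-\E_{p'}s|\le\big\|\sqrt p-\sqrt{p'}\big\|_2\,\big(2\E_ps^2+2\E_{p'}s^2\big)^{1/2}=2\sqrt{\chi_\nu(P)}\,\big\|\sqrt p-\sqrt{p'}\big\|_2 .
\]
For every $\sigma$, the triangle inequality gives $\|\sqrt p-\sqrt{p'}\|_2^2\le4\{H_\nu^2(\rho,\sigma)+H_\nu^2(\rho',\sigma)\}$. The sum in braces is therefore at least $\eps^2\chi_\nu(P)/(4a_P^2)$. Optimizing over the design proves the upper bound. \qed

\subsection{Proof of Corollary~\ref{CorTomo}}

We use two published results.
\begin{itemize}
\item Measure in a uniformly random Clifford basis, and let $\phi$ be the observed basis vector. Then $(d+1)\langle\phi|O|\phi\rangle-\tr O$ is unbiased for $O$, and its variance is at most $3\tr(O^2)$ in every state~\cite{HKP}.
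\item For large $d$ and small $\eps$, learning an arbitrary state to trace distance $\eps$ with constant success probability requires $\Omega(d^3/\eps^2)$ adaptive single-copy measurements~\cite{CHLLS}.
\end{itemize}

Let the observables form a $\frac12$-net, in operator norm, of the Hermitian matrices of norm at most one. A volume argument allows $m\le5^{d^2}$, and we have $\frac12\|A\|_1\le\onorm{A}\le\|A\|_1$ for Hermitian $A$.

For these observables, the Clifford estimator has variance at most $3d$ and deviates from its mean by at most $4d$. So $V(\eps)\le14d/\eps^2$ for $\eps\le1$, and Proposition~\ref{PropDual} gives $N(\eps/2)=O(d/\eps^2)$. Also $N(\eps/2)\ge\frac12$ for $\eps\le1$, because orthogonal states are at distance at least one.

On the other hand, any state that matches $\eps$-accurate estimates to within $\eps$ is within $4\eps$ of $\rho$ in trace norm. The second result therefore gives $n^*(\eps,\frac18)=\Omega(d^3/\eps^2)$, and the corollary follows. \qed

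\end{document}
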